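# Curve Shortening, Current Sheets and Arnold's Problem of the Two Peaks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the minimization of the Dirichlet integral over the area preserving deformations of a function on a disc, which is the planar model of Magnetic Relaxation [Ar, AK, Mo]. For a function with one peak, the minimizer is smooth. For two peaks, Arnold predicted a singularity of type $|x|$ along a curve.

For smooth functions whose peaks are separated by a flat pass, we give a sharp answer to the regularity question in the uniform closure of the orbit. A $C^1$ minimizer exists if and only if two explicit discs fit inside a third one. Otherwise, the gradient of every minimizer is discontinuous on a set of positive length. No regularity or symmetry of the minimizer is assumed, and the flat pass can be arbitrarily small.

For a nondegenerate saddle, our result is partial. The infimum is never attained on the orbit, and every equilibrium with a bounded SBV gradient has the predicted singularity.

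The proofs combine the curve shortening flow with a balance of forces along the chords of the field lines.

## 1. The Arnold problem for a function with two peaks

### 1.1 Magnetic relaxation and rearrangements

Let $D$ be the unit disc, with points $z=(x,y)$. Functions vanishing on $\partial D$ are extended by zero. To such a function $\psi$ we attach a magnetic field and an energy:
$$B=(-\psi_y,\psi_x),\qquad E(\psi)=\int|\nabla\psi|^2dz .$$
An incompressible motion of a perfectly conducting fluid composes $\psi$ with an area preserving diffeomorphism. We call $\psi\in H^1_0(D)$ an *equilibrium* if $E$ is stationary under compactly supported motions of this kind. Equivalently,
$$\nabla\cdot(B\otimes B)=\nabla P\quad\text{in } D \tag{1}$$
for some distribution $P$, the total pressure.

Arnold [Ar] asked for the state of least energy that can be reached from a given $\psi_0$. If the only critical point of $\psi_0$ is a nondegenerate maximum, the answer is its symmetric rearrangement. With two maxima, he expected the minimizer to behave like $|x|$ across a curve, that is, to carry a *current sheet* (see [AK, Chapter III] and [Ar2]).

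This picture rests on physical arguments and computations [Sy, Mo, Gz]. Weak equilibria under topological constraints were constructed by Laurence and Stredulinsky [LS]. Under various regularity, sign or non-stagnation assumptions, solutions of (1) are known to have circular field lines [GPSY, HN, Ru]. We know of no earlier proof that minimizers in the disc have discontinuous fields.

### 1.2 The admissible class

**Definition 1.1.** A *two-peak function* is a function $\psi_0\in C^\infty(\overline D)$ such that:

1. $\psi_0>0$ in $D$, while $\psi_0=0$ and $\nabla\psi_0\ne0$ on $\partial D$;
2. $\psi_0$ has two nondegenerate local maxima, of heights $M_1$ and $M_2$;
3. all other critical points lie on one level $\{\psi_0=s\}$, the *pass*, with $s<\min(M_1,M_2)$.

The other level curves form three families of smooth Jordan curves: the outer curves $\gamma_0(c)$, $0<c<s$, and the curves $\gamma_i(c)$, $s<c<M_i$, of the two *islands* $i=1,2$. Let $A_i(c)$ be the area enclosed by $\gamma_i(c)$, and set
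$$T_i=-A_i'>0,\qquad \alpha_i=\lim_{c\to s}A_i(c),\qquad \alpha_*=\alpha_0-\alpha_1-\alpha_2 .$$
Thus $\alpha_*$ is the area of the pass. We say that the pass is *flat* if $\alpha_*>0$ and each $T_i(c)$ tends monotonically to $+\infty$ as $c\to s$, for $c$ near $s$.

The orbit $\mathcal O$ is the set of all $\psi_0\circ g$, where $g$ is an area preserving diffeomorphism of $\overline D$. We denote its uniform closure by $\overline{\mathcal O}$, and we minimize $E$ on
$$\mathcal A=\overline{\mathcal O}\cap H^1_0(D).$$
By (4) below, $\mathcal A$ contains all weak $H^1$ limits of sequences in $\mathcal O$.

We denote by $\mathrm{Sing}(\psi)$ the set of points of $D$ at which $\nabla\psi$ has no essential limit. Every representative of $\nabla\psi$ is discontinuous at each of these points.

### 1.3 Singularities of the minimizers

Two disjoint discs of areas $\alpha_1,\alpha_2$ fail to fit inside a disc of area $\alpha_0$ exactly when
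$$\sqrt{\alpha_1}+\sqrt{\alpha_2}>\sqrt{\alpha_0}. \tag{2}$$

**Theorem 1.2.** *Let $\psi_0$ be a two-peak function with a flat pass. Then $E$ has a minimizer in $\mathcal A$. If (2) fails, there is a minimizer of class $C^1$. If (2) holds, every minimizer $\psi$ satisfies*
$$\mathcal H^1(\mathrm{Sing}(\psi))>0 .$$

The singular case occurs arbitrarily close, in the uniform norm, to any two-peak Morse function $\phi$. Take $\psi_0=F\circ\phi$, where $F$ is smooth, equals $s$ on $[s-\delta,s+\delta]$, has $F'>0$ elsewhere, and is the identity outside $[s-2\delta,s+2\delta]$. The pass is flat if, near the first interval, $F'=e^{-1/d}$ with $d$ the distance to that interval. Condition (2) holds for small $\delta$.

When the pass is a nondegenerate saddle, $\alpha_0=\alpha_1+\alpha_2$ and (2) is automatic. The next statement covers this case. Recall that SBV consists of the BV functions whose derivative has no Cantor part [AFP], and includes piecewise smooth functions.

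**Theorem 1.3.** *Let $\psi_0$ be any two-peak function satisfying (2). Let $\psi\in\mathcal A$ be an equilibrium with $\nabla\psi\in L^\infty\cap SBV(D)$. Then there is a rectifiable set of positive length at each point $z$ of which*
$$\psi(z+h)=\psi(z)+\kappa\,|\nu\cdot h|+\kappa'\,\nu\cdot h+o(|h|), \tag{3}$$
*where $\nu$ is the unit normal, $\kappa>0$ and $|\kappa'|\le\kappa$. In particular, $\mathcal O$ contains no equilibrium, and the infimum of $E$ on $\mathcal O$ is not attained.*

**Remark: what is not proved.** For a nondegenerate saddle, we do not show that minimizers satisfy the hypothesis of Theorem 1.3. For a flat pass, the discontinuity is unconditional, but its precise form (3) again needs that hypothesis. We do not describe the end points of the sheet, and we do not claim that $\min_{\mathcal A}E=\inf_{\mathcal O}E$.

### 1.4 Elementary properties of admissible functions

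**Lemma 1.4.** *Let $u\ge0$ be continuous and vanish outside $D$. Assume that the sets $\{u>c\}$, for $0<c\neq s$, are the interiors of smooth Jordan curves, nested like the $\gamma_i(c)$ and enclosing the same areas. Then $u\in\overline{\mathcal O}$.*

*Proof.* Choose finitely many levels different from $s$, with gaps at most $\delta$ throughout the range of $\psi_0$. Some diffeomorphism $g$ of $\overline D$ sends the corresponding curves of $u$ to those of $\psi_0$.

A primitive of the difference between the area form and its pull-back has zero integral on each curve and on $\partial D$. After subtracting an exact form, its restriction to these curves vanishes. Moser's argument [Ms] then makes $g$ area preserving without changing the images of the curves. Hence $|u-\psi_0\circ g|\le\delta$. ∎

Let $L$ be the Lipschitz constant of $\psi_0$. For every $u\in\overline{\mathcal O}$ and every bounded open set $U$:

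- (a) $\min_{\overline U}u=\min_{\partial U}u$;
- (b) $\max_{\overline U}u\le\max_{\partial U}u+L\,\mathrm{diam}\,U$;
- (c) if $\max_{\overline U}u>\max_{\partial U}u$, then $\max_{\overline U}u\in\{M_1,M_2\}$.

Indeed, let $u\in\mathcal O$ and $0<c\ne s$. The set $\{u<c\}$ is connected and unbounded. Each component of $\{u>c\}$ has maximum $M_i$ for some $i$, and area at least $\pi(M_i-c)^2/L^2$. This gives (a)–(c), and these properties pass to uniform limits.

Choose a circle of radius between $r$ and $R$ on which the oscillation is small (the Courant–Lebesgue lemma). From (a) and (b) we get, for $\psi\in\mathcal A$,
$$\operatorname*{osc}_{|z'-z|<r}\psi\le C\Big(\frac1{\log(R/r)}\int_{|z'-z|<R}|\nabla\psi|^2\Big)^{1/2}+2LR. \tag{4}$$
With $R=\sqrt r$, sequences of bounded energy are equicontinuous. So $E$ has a minimizer in $\mathcal A$. It is an equilibrium, since $\mathcal A$ is invariant under area preserving diffeomorphisms. With $R=2r$, Stepanov's theorem shows that every $\psi\in\mathcal A$ is differentiable almost everywhere.

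Every $\psi\in\mathcal A$ splits as
$$\psi=\min(\psi,s)+v^1+v^2,\qquad v^1v^2=0, \tag{5}$$
where the three terms are continuous and equimeasurable with the corresponding terms for $\psi_0$. On $\mathcal O$, take $v^i=\psi-s$ on island $i$ and $v^i=0$ elsewhere. These pieces inherit the modulus of continuity of $\psi$, so the general case follows from the Ascoli theorem. Moreover $v^i\in H^1_0$, because $(v^i-\delta)_+$ is locally equal to $0$ or to $(\psi-s-\delta)_+$.

**Lemma 1.5.** *Let $\psi\in\mathcal A$. For almost every $c>0$, the set $\{\psi=c\}$ is a finite disjoint union of rectifiable Jordan curves, whose interiors are the components of $\{\psi>c\}$. For $c<s$ there is one component, of area $A_0(c)$. For $s<c<\min M_i$ there are two, of areas $A_1(c)$ and $A_2(c)$.*

*Proof.* We use a theorem of Ntalampekos [Nt]. If a continuous Sobolev function on a planar open set attains, on every relatively compact open subset, its maximum and minimum on the boundary, then almost every level set is an embedded one-dimensional topological manifold of locally finite length.

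By (a) and (c), this applies on $D\setminus\psi^{-1}(\{M_1,M_2\})$. Positive levels are compact, so we get finitely many Jordan curves.

Discard the countably many values taken by $\psi$ at local minima. By (a), $\psi\ge c$ inside each curve, so no curve lies inside another. Hence $\psi>c$ inside the curves, and $\psi<c$ on their connected exterior.

By uniform approximation, $\{\psi>c\}$ has at most one component if $c<s$, and at most two if $c>s$. The areas then follow from (5). ∎

## 2. Curve shortening of the field lines

In this section, we show that minimizers with a flat pass satisfy (1) separately on each band of field lines.

**Definition 2.1.** A function $\psi\in\mathcal A$ is a *tame equilibrium* if there are $P\in W^{1,1}(D)$ and $V\in L^1(D,\mathbb R^2)$ such that $\nabla P=|B|V$ and
$$\nabla\cdot\big(\chi(\psi)\,B\otimes B\big)=\chi(\psi)\,|B|\,V\qquad\text{for all }\chi\in C^1(\mathbb R). \tag{6}$$

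**Theorem 2.2.** *If the pass is flat, every minimizer is a tame equilibrium, with $V\in L^2(D)$.*

We compare the minimizer with its evolution under an auxiliary flow, in the spirit of the flow interchange method of [MMS]. Curve shortening suits the problem because it keeps the field lines disjoint and reduces all enclosed areas at the same rate.

### 2.1 The level set flow

We use the following classical facts. Under curve shortening, smooth Jordan curves stay smooth and mutually disjoint until they shrink to points, and each enclosed area decreases at rate $2\pi$ [GH, Gr].

The level set flow $S_t$ of Evans and Spruck [ES] acts on continuous compactly supported functions. It is continuous in $t$ and is a contraction for the uniform norm. If $\{u>c\}$ is bounded by smooth level curves, then $\{S_tu>c\}$ is bounded by their evolutions.

For $u\in C_c^\infty$, $S_tu$ is the locally uniform limit, as $\epsilon\to0$, of the smooth solutions of
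$$\partial_tv=\Delta v-\frac{D^2v(\nabla v,\nabla v)}{\epsilon^2+|\nabla v|^2},\qquad v(0)=u. \tag{7}$$
These have bounded gradients. So (7) is uniformly parabolic for fixed $\epsilon$, and $v$ decays rapidly at infinity with its derivatives.

Let $B_v$ be the field of $v$, and set $V_v=(B_v\cdot\nabla)B_v/|B_v|$, with $V_v=0$ where $B_v=0$. Put $k=\epsilon^2/(\epsilon^2+|\nabla v|^2)$. In an orthonormal frame $(\tau,n)$ with $n$ parallel to $\nabla v$, we have $\partial_tv=v_{\tau\tau}+kv_{nn}$. Therefore
$$\Delta v\,\partial_tv=v_{\tau\tau}^2+kv_{nn}^2+(1+k)\big(v_{\tau n}^2+\det D^2v\big)\ge|V_v|^2+(1+k)\det D^2v .$$
The last term has zero integral, being the pull-back by $\nabla v$ of an exact form. Thus
$$E(v(t))+2\int_0^t\!\!\int|V_v|^2\le E(u). \tag{8}$$
By mollification and lower semicontinuity, $S_t\psi\in H^1$ and $E(S_t\psi)\le E(\psi)$ for all $\psi\in\mathcal A$.

### 2.2 Restoring the areas

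The flow enlarges the pass by the area $2\pi t$. When the pass is flat, this can be undone at a cost $O(t)$.

**Lemma 2.3.** *Assume that the pass is flat and let $\psi\in\mathcal A$. For small $t$ there is $\tilde\psi\in\mathcal A$ with $E(\tilde\psi)\le(1+Ct)E(S_t\psi)$, where $C$ does not depend on $t$.*

*Proof.* Let $u_n\in\mathcal O$ converge uniformly to $\psi$. We may assume that the positions of the two peaks converge.

The function $S_tu_n$ is supported in the centered disc $D_t$ of area $\pi-2\pi t$. Its curves enclose the areas $A_i(c)-2\pi t$, as long as these are positive. So its outer region $\{0<S_tu_n<s\}$ has area $\pi-\alpha_0$, and its islands have areas $\alpha_i-2\pi t$.

Fix $\eta>0$ and three small closed discs: one on which $2\eta<\psi<s-2\eta$, and one around each limiting peak, on which $\psi>s+2\eta$. For large $n$ and small $t$, they lie respectively in the outer region and in the two islands of $S_tu_n$. They also avoid $\{|S_tu_n-s|\le\eta\}$. Let $\varphi_0,\varphi_1,\varphi_2$ be smooth probability densities supported in these discs.

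Set
$$j=\frac{\alpha_*}{\alpha_*+2\pi t},\qquad J=j+(1-j)(\pi-\alpha_0)\varphi_0+\sum_{i=1,2}\big(\alpha_i-j(\alpha_i-2\pi t)\big)\varphi_i .$$
The integrals of $J$ over the outer region, the two islands and the pass are $\pi-\alpha_0$, $\alpha_1$, $\alpha_2$ and $\alpha_*$. Since $\alpha_*>0$, we have $J=1+O(t)$ in every $C^k$ norm. Moser's construction [Ms, DM] gives a diffeomorphism $\Phi:\overline D_t\to\overline D$, independent of $n$, with
$$\det\nabla\Phi=J,\qquad|\nabla\Phi-I|\le Ct .$$

We now relabel the curves. In each family, use as parameter the area $\omega=|A_i(c)-\alpha_i|$ between the curve and the pass. It is not changed by the flow. Let $c_i(\omega)$ be the inverse function, so that $|c_i'|=1/T_i$.

By flatness, $|c_i'|$ is nondecreasing near $\omega=0$. Away from $0$, it is Lipschitz and bounded below up to the end of its interval, because the peaks are nondegenerate and $\nabla\psi_0\neq0$ on $\partial D$.

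After applying $\Phi$, the area $\omega$ becomes $\omega_{i,n}(\omega)$. This function has derivative $1+O(t)$, equals $j\omega\le\omega$ on a fixed neighborhood of $0$, and covers the whole interval of definition of $c_i$. Define $F_{i,n}$ by
$$F_{i,n}(c_i(\omega))=c_i(\omega_{i,n}(\omega)).$$
Then $F_{i,n}(s)=s$ and
$$0<F_{i,n}'=\frac{c_i'(\omega_{i,n}(\omega))}{c_i'(\omega)}\,\omega_{i,n}'(\omega)\le1+Ct .$$

Define $\tilde u_n$ by $\tilde u_n\circ\Phi=F_{i,n}(S_tu_n)$ in region $i$, and $\tilde u_n\circ\Phi=s$ on the pass. Its level curves enclose exactly the areas $A_i(c)$. So $\tilde u_n\in\overline{\mathcal O}$ by Lemma 1.4.

Along a subsequence, the $F_{i,n}$ converge uniformly, and so do the three pieces of $S_tu_n$, as in (5). Hence $\tilde u_n\to\tilde\psi\in\overline{\mathcal O}$. The function $\tilde\psi\circ\Phi$ is obtained by applying a $(1+Ct)$-Lipschitz function to each piece of $S_t\psi$. The energy bound follows. ∎

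### 2.3 Proof of Theorem 2.2

By minimality and Lemma 2.3, $E(S_t\psi)\ge E(\psi)-Ct$.

Fix a small $t$. In (7), let $u$ be a mollification of $\psi$, so that $E(u)\le E(\psi)$. Take the mollification scale, and then $\epsilon$, small enough that
$$|v(t')-S_{t'}\psi|\le t\ \text{ on }D\text{ for }t'\le t,\qquad E(v(t))\ge E(S_t\psi)-t .$$
The second condition is possible by lower semicontinuity. By (8), there is $t'\le t$ with $\int|V_{v(t')}|^2\le C$.

Letting $t\to0$, we obtain smooth functions $v_k$ such that $v_k\to\psi$ uniformly on $D$, $E(v_k)\le E(\psi)$, and $V_{v_k}\rightharpoonup V$ in $L^2$. The energy bound forces $\nabla v_k\to\nabla\psi$ strongly in $L^2(D)$.

Since $B_{v_k}$ is divergence free and orthogonal to $\nabla v_k$, identity (6) holds for $v_k$ and $V_{v_k}$. It passes to the limit. Taking $\chi=1$ and using (1) gives $\nabla P=|B|V\in L^1$. ∎

## 3. The field lines of a tame equilibrium

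In this section and the next, $\psi$ is a tame equilibrium and the pass is arbitrary. We write $\sigma$ for arc length. We use the coarea formula for continuous Sobolev functions [MSZ]:
$$\int f\,|B|\,dz=\int dc\int_{\{\psi=c\}}f\,d\sigma .$$
In particular, on almost every level, $\psi$ is differentiable with $B\neq0$ at $\sigma$-almost every point.

We fix a representative of $P$ by Fuglede's method [Fu]. Take $P_k\in C^\infty(\overline D)$ such that
$$\rho=\sum_k\big(|P_k-P|+|\nabla P_k-\nabla P|\big)\in L^1(D),$$
and redefine $P=\lim P_k$ wherever the limit exists. On every rectifiable curve on which $\rho$ is integrable, $P$ is absolutely continuous and obeys the chain rule. This includes almost every line in each direction.

**Lemma 3.1.** *For almost every $c$, each curve $\gamma$ of $\{\psi=c\}$ is of class $C^1$. On $\gamma$, the field $B$ has an absolutely continuous representative, which is tangent and nowhere zero, and*
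$$\frac{dB}{d\sigma}=V,\qquad P-\tfrac12|B|^2=\text{constant}. \tag{9}$$
*Here $\gamma$ is oriented by $B$.*

*Proof.* We disintegrate along the level sets, as is done for transport equations in [ABC]. Put $\tau=B/|B|$. Apply the coarea formula to $\nabla\cdot(\chi(\psi)B)=0$ and to (6), with a countable dense set of test functions. For almost every $c$, each curve $\gamma$ of that level and all $\varphi\in C^1$,
$$\int_\gamma\tau\cdot\nabla\varphi\,d\sigma=0,\qquad\int_\gamma\big(B\,(\tau\cdot\nabla\varphi)+V\varphi\big)\,d\sigma=0 .$$

A divergence free vector measure carried by a rectifiable Jordan curve is a constant multiple of its tangent measure, because its stream function is constant on both sides. By the first identity, $\tau$ is thus the unit tangent of $\gamma$ for one orientation.

The second identity gives $\int_\gamma V\,d\sigma=0$. If $G$ is a primitive of $V$ on $\gamma$, it then says that each component of $B-G$, multiplied by $\tau\,d\sigma$, is divergence free. So $B-G$ is constant, and $dB/d\sigma=V$.

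Since $V$ and $\rho$ are in $L^1(D)$, the functions $|V|/|B|$ and $\rho/|B|$ are integrable on almost every level. The first bounds the variation of $\log(\delta+|B|)$ along $\gamma$, uniformly in $\delta>0$. Hence $B$ does not vanish, and $\gamma$ is $C^1$.

As $B$ is bounded on $\gamma$, $\rho$ is integrable there. So $dP/d\sigma=\nabla P\cdot\tau=B\cdot V$, which gives (9). ∎

## 4. A balance of forces along chords

We now test (1) with the displacement that pushes each chord of a field line toward the middle of the disc. This is the infinitesimal form of the continuous Steiner symmetrization, used by Brock [Bk] for elliptic equations and in [GPSY] for the Euler equations. For our functions the displacement is discontinuous, and we keep track of the resulting error terms.

**Definition 4.1.** A point $n\in D$ of a line is a *defect* of this line if:

1. for some $\kappa>0$, every neighborhood of $n$ in the line contains a set of positive length on which $\psi$ is differentiable and $|\nabla\psi|\ge\kappa$;
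2. either $\psi$ is differentiable at $n$ with $\nabla\psi(n)=0$, or $\psi$ is not differentiable at $n$ and has a local minimum there along the line.

Defects belong to $\mathrm{Sing}(\psi)$. Indeed, suppose that $\nabla\psi$ has the essential limit $q$ at $n$. Then $\psi(z)-q\cdot z$ has arbitrarily small Lipschitz constant near $n$. So $\psi$ is differentiable at $n$, the second condition gives $q=0$, and the first one fails.

**Theorem 4.2.** *If $\psi$ is a tame equilibrium and (2) holds, there is a direction in which the lines having a defect form a set of positive measure.*

### 4.1 The balance along straight lines

Fix a direction, which we take to be that of the $x$ axis, and write $\nabla\psi=(a,b)$.

A *chord* is a horizontal segment at whose ends $\psi$ takes the same value $c\ge0$, with $\psi>c$ in between. If $z$ is an end of a chord, $z^*$ denotes the other end. This is unambiguous except at countably many points of each line. Let $\mathcal E$ be the set of ends lying in $D$.

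For a chord with ends $n$ and $f$, let $\ell\ge0$ be the length of the largest segment in $\overline D$ that continues the chord beyond $n$ and on which $\psi\ge c$. If $\ell>0$, we call $(n,f)$ a *valley pair*. Then $n$ is a local minimum along the line. Each line has countably many valley pairs.

Finally, let $m(z)$ be the abscissa of the midpoint of the largest horizontal segment in $\overline D$ that contains $z$ and on which $\psi\ge\psi(z)$.

We claim that
$$2\int_Dm\,P_x\,dz=\int_{\mathcal E}\big(P(z^*)-P(z)\big)dz+\int dy\sum_{(n,f)}\ell\,\big(P(f)-P(n)\big), \tag{10}$$
with absolute convergence.

Fix a line on which $P$ is absolutely continuous, and let $D_y$ be its intersection with $D$. For $\lambda\in D_y$, let $H_\lambda$ be the set of $x$ such that $\psi(x)$ exceeds the minimum of $\psi$ between $x$ and $\lambda$. Its components are chords. Calling $n$ the end nearer to $\lambda$, we have
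$$\sum_{\text{components}}\big(P(f)-P(n)\big)=-\int_{H_\lambda}\mathrm{sgn}(\lambda-x)\,P_x\,dx,$$
and the sum of the absolute values is at most $\int|P_x|\,dx$.

Integrate in $\lambda$. On the right, the symmetry of $D_y$ gives
$$\int_{D_y}\mathrm{sgn}(\lambda-x)\,1_{H_\lambda}(x)\,d\lambda=-2x-2(m-x)=-2m .$$
On the left, the terms with $n=\lambda$ give the integral over $\mathcal E$. Each valley pair occurs for an interval of $\lambda$ of length $\ell$. Integrating in $y$ proves (10).

### 4.2 The balance along field lines

Call a level $c$ *good* for our direction if Lemmas 1.5 and 3.1 apply and each of its curves satisfies the following:

- it has finitely many horizontal tangencies, which are strict local extrema of $y$ and lie at different heights;
- at these points, $\psi$ is differentiable and its gradient agrees with the representative of Lemma 3.1.

Almost every level is good for almost every direction. Indeed, the tangent angle is an absolutely continuous function of $\sigma$. So it maps to a null set both the points where it has no nonzero derivative and the points where the second property fails. For the remaining directions, tangencies are isolated strict extrema.

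A line with two such tangencies supports two small arcs with rational parameters and disjoint convex hulls. Two such arcs have at most four common supporting lines. So this excludes only countably many more directions.

By Fubini's theorem, almost every direction is such that almost every level is good. We consider only these directions from now on.

Let $\gamma$ be a curve of a good level. Its interior meets each horizontal line in finitely many chords $(l,r)$. Away from the tangency heights, $m=(l+r)/2$ at their ends, $a_l>0>a_r$, and
$$\frac{dm}{dy}=-\frac12\Big(\frac{b_l}{a_l}+\frac{b_r}{a_r}\Big).$$
The curve goes up at $l$ and down at $r$, and the first component of $B$ is $-b$. Writing $V=(V_1,V_2)$, we get from (9)
$$\int_\gamma m\,V_1\,d\sigma=\int dy\sum_{(l,r)}m\,\frac{d}{dy}(b_r-b_l).$$

To integrate by parts, we need the jumps of $N(y)=\sum m\,(b_r-b_l)$. There is no jump when a chord is born or disappears. When two chords $(l,n)$ and $(n,r)$ merge, the merged chord lies above if $b_n>0$ and below if $b_n<0$. Direct expansion gives the jump
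$$-\tfrac12\,\mathrm{sgn}(b_n)\big[(r-n)(b_l-b_n)+(n-l)(b_r-b_n)\big].$$
With stars denoting values at $z^*$, we obtain
$$2\int_\gamma mV_1\,d\sigma=\int dy\sum_{\text{ends}}\frac{b\,(b^*-b)}{|a|}+\sum_{(n,f)}\ell\,\frac{b_n(b_f-b_n)}{|b_n|}. \tag{11}$$

Both ends of a chord lie on $\gamma$. So (9) gives
$$P^*-P-b\,(b^*-b)=\tfrac12\big(a^{*2}-a^2\big)+\tfrac12(b^*-b)^2 . \tag{12}$$
At a valley, $a_n=0$, and therefore $b_n(b_f-b_n)\le P(f)-P(n)$.

For a transversal chord, $a$ and $a^*$ have opposite signs, and
$$\frac{a^{*2}-a^2}{|a|}+\frac{a^2-a^{*2}}{|a^*|}=(a+a^*)^2\Big(\frac1{|a|}+\frac1{|a^*|}\Big).$$
Define the asymmetry of the level $c$ by
$$\mathcal D(c)=\frac12\int_{\{\psi=c\}}\big[(a+a^*)^2+(b-b^*)^2\big]\frac{d\sigma}{|B|}.$$
Since $|dy|/|a|=d\sigma/|B|$, equations (11) and (12) yield
$$2\int_{\{\psi=c\}}\!mV_1\,d\sigma+\mathcal D(c)\le\int_{\{\psi=c\}}\!(P^*-P)\frac{d\sigma}{|B|}+\sum_{\psi(n)=c}\ell\,\frac{P(f)-P(n)}{|b_n|}. \tag{13}$$

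### 4.3 Comparison of the two balances

Valleys are counted by their height $y$ in (10), and by their level $c$ in (13). Let us relate the two counts.

Let $\mathcal G$ be the set of horizontal local minima at which $\psi$ is differentiable with $b\ne0$. We cover $\mathcal G$ by countably many pieces, indexed by a rational closed interval $K$ and an integer $k$. On such a piece, $x$ minimizes $\psi(\cdot,y)$ over $K$, and
$$|\psi(x,y')-\psi(x,y)|\le k|y'-y|\quad\text{for all }y' .$$
Set $\mu(y)=\min_K\psi(\cdot,y)$. Then $\mu(y')\le\psi(x,y')$, with equality at $y'=y$. So $\mu$ is $k$-Lipschitz on the projection of the piece to the $y$ axis, and its derivative there is $b$ almost everywhere.

The one-dimensional area formula now has two consequences.

(i) The points of $\mathcal G$ whose level is not good project to a null set of $y$.

(ii) For sums over the valley pairs on good levels,
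$$\int dc\sum\frac{h}{|b_n|}=\int dy\sum h$$
whenever either side converges absolutely. These valleys belong to $\mathcal G$ and are strict minima, so the pieces can be taken disjoint, with at most one point on each line.

We integrate (13) in $c$, use the coarea formula and (ii), and subtract (10). This gives
$$\int\mathcal D(c)\,dc\le\int_{\mathcal E\cap\{\nabla\psi=0\}}(P-P^*)\,dz+\int dy\sum_{\psi(n)\text{ not good}}\ell\,\big(P(n)-P(f)\big). \tag{14}$$

Suppose that the left side is positive. By (14) and (i), a set of lines of positive measure then contains a chord with ends $n,f$ such that $P(n)>P(f)$ and $n$ satisfies the second condition of Definition 4.1.

Let us check the first condition. On almost every line, $\psi$ and $P$ are absolutely continuous. By Fubini's theorem, we may also assume that, for almost every $c$, $\psi$ is differentiable at all points of level $c$ on the line, and that (9) holds there with the true gradient.

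For $c$ slightly above $\psi(n)$, let $n_c,f_c$ be the ends of the chord of level $c$ through the midpoint of $[n,f]$. They tend to $n,f$ as $c\downarrow\psi(n)$. For almost every such $c$, (9) gives
$$|\nabla\psi(n_c)|^2\ge2\big(P(n_c)-P(f_c)\big),$$
and the right side tends to $2(P(n)-P(f))>0$. The points $n_c$ fill a set of positive length in every neighborhood of $n$, because $\psi$ maps null subsets of the line to null sets. Thus $n$ is a defect.

### 4.4 End of the proof of Theorem 4.2

It remains to exclude that $\int\mathcal D\,dc=0$ for almost every direction.

In that case, for almost every level, each curve $\gamma$ has the following property on almost every line: the normals at the two ends of a chord are mirror images in its perpendicular bisector. By continuity, this holds for every chord that is transversal at both ends. Equivalently, the circle tangent to $\gamma$ at one end and passing through the other is tangent to $\gamma$ there too.

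Fix $z\in\gamma$. By Sard's theorem for $C^1$ functions of one variable, the chord from $z$ in almost every inward direction is transversal at its other end $z'$. All segments joining a small arc around $z$ to a small arc around $z'$ are then transversal chords.

Keeping $z$ fixed, we see that the arc around $z'$ is everywhere tangent to the pencil of circles tangent to $\gamma$ at $z$. So it lies on one circle $\Gamma$ of this pencil. Keeping $z'$ fixed, we see that the arc around $z$ lies on $\Gamma$ too. Hence $\Gamma$ does not depend on the direction. It follows that $\gamma$ contains a dense subset of $\Gamma$, and so $\gamma=\Gamma$.

By Lemma 1.5, for almost all $c'<s<c$ near $s$, a disc of area $A_0(c')$ contains two disjoint discs of areas $A_1(c)$ and $A_2(c)$. Letting $c,c'\to s$ contradicts (2). ∎

## 5. Proofs of the main theorems

### 5.1 Proof of Theorem 1.2

Existence was shown in subsection 1.4.

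If (2) holds, every minimizer is tame by Theorem 2.2. By Theorem 4.2, some orthogonal projection of $\mathrm{Sing}(\psi)$ has positive measure. Hence $\mathcal H^1(\mathrm{Sing}(\psi))>0$.

If (2) fails, take the symmetric decreasing rearrangements of the three pieces of $\psi_0$ in (5). The first one has a flat top of area $\alpha_0$. Translate the other two so that their bases are disjoint discs inside this top, and add the three functions.

The sum is of class $C^1$, since its slope on a circle of radius $r$ is $2\pi r/T_i$, and $T_i\to\infty$ at the pass. It belongs to $\mathcal A$ by Lemma 1.4. It is a minimizer by the Pólya–Szegő inequality, applied to each term of (5) for an arbitrary competitor. ∎

### 5.2 Proof of Theorem 1.3

We use the standard fine properties of BV functions [AFP, Chapter 3]. By (1), $P\in BV$.

At $\mathcal H^1$-almost every point of the jump set $\mathcal J$ of $B$, the normal component $B\cdot\nu$ is continuous. The tangential part of the jump condition for (1) reads $(B\cdot\nu)\,[B\cdot\nu^\perp]=0$. Since $[B]\neq0$, we get $B\cdot\nu=0$.

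Therefore $\nabla\cdot(\chi(\psi)B\otimes B)$ has no jump part. It has no Cantor part either. By the chain rule, $\psi$ is tame, with $V=(B\cdot\nabla)B/|B|$ computed from the absolutely continuous part of the derivative. So Theorem 4.2 applies.

Consider almost any line in the direction that it provides. By [AFP, Theorems 3.78 and 3.108], at every point of the line outside $\mathcal J$, $\nabla\psi$ has an approximate limit, which is also its essential limit along the line. As $\psi$ is Lipschitz, it is differentiable at such a point, with this gradient. So such a point is not a defect.

The defects thus lie in $\mathcal J$. There, the two traces of $\nabla\psi$ are distinct and parallel to $\nu$, which gives (3) with $\kappa\ne0$. In particular $\psi$ is not differentiable at these defects, so they are local minima along the line. Almost every line is transversal to $\mathcal J$, hence $\kappa\ge|\kappa'|$.

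These points form a subset of the rectifiable set $\mathcal J$ with a projection of positive measure. Finally, the elements of $\mathcal O$ are smooth, and a minimizer on $\mathcal O$ would be an equilibrium. This proves the last assertion. ∎
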